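\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\title[Constant recurrences and compact Lie groups]
{Orthogonal polynomials with constant recurrence relations\\
in terms of\\ characters of compact semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The irreducible characters of a compact, simply connected, semisimple Lie group $G$ of rank $n$ are orthogonal polynomials in $n$ variables whose recurrence relations have constant coefficients away from the walls of a cone. We prove the converse. Suppose that an orthonormal polynomial basis, for any measure on $\RR^n$, is indexed by the lattice points of any rational polyhedral cone and obeys recurrence relations of bounded range whose coefficients are constant far from the boundary. Then the lattice is the weight lattice of such a group $G$, the cone is its Weyl chamber, and the variables generate its character ring. Far from the walls the polynomials are a fixed linear combination of neighbouring irreducible characters, and a polynomial multiple of the measure is the image of the Haar measure of $G$. No symmetry is assumed, and the recurrence coefficients near the boundary are arbitrary.
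\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Among orthogonal polynomials of one variable, those of Chebyshev have the simplest recurrence relation, $xP_k=P_{k+1}+P_{k-1}$, and this property nearly determines them. Suppose that the recurrence coefficients of a measure are constant from some index on. After an affine change of variable, the orthonormal polynomials of large degree are then a fixed linear combination of consecutive Chebyshev polynomials of the second kind. The measure is $\sqrt{4-x^2}\,dx$ divided by a polynomial, together with finitely many point masses. This is the theory of Bernstein, Szeg\H{o} and Geronimus; see \cite{Sz,DaS}.

In several variables, Chebyshev polynomials have been attached to root systems \cite{K,V,HW}. The present paper starts from two facts about them.
\begin{itemize}
\item[(i)] Li and Xu \cite{LX} for type $A$, and Moody and Patera \cite{MP} for all simple types, showed that they admit Gaussian cubature formulae, which is exceptional in more than one variable. Moody and Patera took the uniformity of their result as a sign that Lie theory has a deeper role in the subject.
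\item[(ii)] Their relatives, such as the hybrid characters of \cite{MMP} and the Bernstein--Szeg\H{o} and Hall--Littlewood polynomials of \cite{DMR,DE,Mac}, are again built from a root system given in advance.
\end{itemize}
One would like to know whether root systems are one source of Chebyshev polynomials among many, or the only source. We show that they are the only source, if Chebyshev polynomials are defined as in one variable, by orthogonality and constant recurrence relations.

In more detail, let $\mu$ be a measure on $\RR^n$ and let $(P_\lambda)$ be an orthonormal basis of $\CC[x_1,\dots,x_n]$ indexed by the lattice points of a cone $C$. Assume that $x_jP_\lambda$ involves only those $P_{\lambda+s}$ with $s$ in a fixed finite set, and that the coefficients do not depend on $\lambda$ once $\lambda$ is far from the boundary of $C$. There are three main results, which together form Thm.~\ref{main}.
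\begin{itemize}
\item[1)] There is a compact, simply connected, semisimple Lie group $G$ whose dominant weights are exactly the lattice points of $C$. The variables $x_j$ differ from the fundamental characters of $G$ by an invertible polynomial substitution.
\item[2)] There is a Laurent polynomial $q=\sum q_sz^s$ such that, after a normalization of phases, $P_\lambda=\sum_s q_s\chi_{\lambda+s}$ for all $\lambda$ far from the boundary.
\item[3)] The function $|q|^2$ is a polynomial in $x$, and $|q|^2\mu$ is the measure of \cite{MP}.
\end{itemize}
Thus in each dimension there are only finitely many constant recurrences, up to changes of variables, of phases and of the basis of the lattice. They are listed by the Dynkin diagrams.

The closest earlier converse theorems that we know are those of \cite{DGIX,GI}. They concern Bernstein--Szeg\H{o} measures in two variables whose recurrence matrices have a prescribed Chebyshev form, belonging to the square. Here the form of the recurrence is the unknown. Reflection groups have also been extracted from hypotheses of other kinds, namely the existence of commuting endomorphisms \cite{V,DS} or of a diffusion operator with polynomial eigenfunctions \cite{BOZ}. We know of no earlier result that extracts them from recurrence relations.

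The proof has three ingredients. Commutative algebra shows that $P_\lambda(x)$ is a sum of plane waves $z^\lambda$ over a fibre of a finite map; this is the familiar passage from commuting operators to their spectral variety. Orthogonality shows that a fibre which meets the unit torus lies entirely on it. Finally, a count of dimensions along each wall of $C$ produces two waves that agree along that wall up to constant factors, and the maximum principle shows that they differ by a reflection.

In \S\ref{Lie} we fix notation, and in \S\ref{statement} we state the theorem. The three ingredients occupy \S\ref{symbol}, \S\ref{fibres} and \S\ref{walls}. The proof is completed in \S\ref{roots} and \S\ref{measure}, and \S\ref{example} treats the case of two variables.

\section{Compact semisimple Lie groups}\label{Lie}

This section recalls standard material, which can be found in \cite{B} and \cite{MP}.

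Let $\TT=\{z\in\CC^n:|z_1|=\dots=|z_n|=1\}$, let $d\theta$ be its Haar measure of mass $1$, and let $\TT_\CC=(\CC^\times)^n$. We write
$$
R=\CC[z_1^{\pm1},\dots,z_n^{\pm1}],\qquad h=\sum_{s\in\ZZ^n}h_sz^s,\qquad h^*=\sum_{s\in\ZZ^n}\overline{h_s}\,z^{-s}.
$$
On $\TT$ the function $h^*$ is the complex conjugate of $h$.

Let $G$ be a compact, simply connected, semisimple Lie group with maximal torus $\TT$. Its weight lattice is then $\ZZ^n$. Let $W$ be the Weyl group, $\Delta_+$ a set of positive roots and $\rho$ their half sum. For any weight $\lambda$ put
$$
S_\lambda=\sum_{w\in W}\det(w)\,z^{w\lambda},\qquad \chi_\lambda=S_{\lambda+\rho}/S_\rho .
$$
For dominant $\lambda$ these are the irreducible characters, and they form a basis of $R^W$. For $k\ge1$ we have the product formula
\begin{equation}\label{product}
S_{k\rho}=z^{k\rho}\prod_{\alpha\in\Delta_+}(1-z^{-k\alpha}).
\end{equation}

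The ring $R^W$ is a polynomial ring in the fundamental characters $X_1,\dots,X_n$. By a theorem of Steinberg, their Jacobian with respect to $\log z_1,\dots,\log z_n$ is $\pm S_\rho$ \cite[Prop.~3.3]{MP}. Conjugation permutes the $X_j$, so by taking real and imaginary parts we obtain free generators $f_1,\dots,f_n$ of $R^W$ with $f_j^*=f_j$.

For any such generators, $f=(f_1,\dots,f_n)$ maps $\TT$ onto a compact region of $\RR^n$. In the coordinates $X_j$ this region is the closure of the domain $\Omega$ of \cite{MP}. It carries the probability measure
\begin{equation}\label{muG}
\mu_G=f_*\bigl(|W|^{-1}|S_\rho|^2\,d\theta\bigr),
\end{equation}
which is the image of the Haar measure of $G$. In the notation of \cite{MP}, it is a constant multiple of $K^{1/2}dX_1\dots dX_n$. The irreducible characters are orthonormal for $\mu_G$.

\section{Polynomials with constant recurrence}\label{statement}

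We now forget the group. Let $\mu$ be a positive Borel measure on $\RR^n$ with finite moments, such that no non-zero polynomial vanishes $\mu$-almost everywhere. Let
$$
C=\{\lambda\in\RR^n:\ \ell_1(\lambda)\ge0,\dots,\ell_r(\lambda)\ge0\}
$$
be a rational polyhedral cone with non-empty interior, where the $\ell_i$ are the primitive integral linear forms that define its facets. We call the facets {\em walls}, and we call $d(\lambda)=\min_i\ell_i(\lambda)$ the {\em depth} of $\lambda$.

\begin{defn}\label{def}
Let $(P_\lambda)_{\lambda\in C\cap\ZZ^n}$ be a basis of the vector space $\CC[x_1,\dots,x_n]$ which is orthonormal in $L^2(\mu)$, and write
$$
x_jP_\lambda=\sum_s a_j(\lambda,s)P_{\lambda+s},\qquad j=1,\dots,n .
$$
The basis has {\em constant recurrence} if there are numbers $b$ and $L$ such that
\begin{itemize}
\item[(H1)] $a_j(\lambda,s)=0$ whenever $|s|>b$;
\item[(H2)] $a_j(\lambda,s)=a_j(s)$ is independent of $\lambda$ when $d(\lambda)\ge L$.
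\end{itemize}
Its {\em symbol} is $f=(f_1,\dots,f_n)$, where $f_j=\sum_sa_j(s)z^s\in R$.
\end{defn}

Nothing is assumed about the degrees of the $P_\lambda$. In the layer $d(\lambda)<L$ the coefficients may vary arbitrarily, also along the walls.

If $\tau\in\TT$, then $(\tau^{-\lambda}P_\lambda)$ again has constant recurrence, with symbol $f(\tau z)$. We call this a {\em change of phases}.

The irreducible characters of $G$ have constant recurrence for $\mu_G$. Indeed, $h\chi_\lambda=\sum_sh_s\chi_{\lambda+s}$ for $h\in R^W$, which gives (H2). If $\lambda+s$ is not dominant, then $\chi_{\lambda+s}$ is $0$ or $\pm\chi_\nu$, where $\nu+\rho$ is the dominant element of $W(\lambda+s+\rho)$. In a $W$-invariant norm we have $|\nu-\lambda|\le|s|$, which gives (H1). So every $G$ occurs in the following theorem.

\begin{theorem}\label{main}\

Let $(P_\lambda)$ have constant recurrence for $\mu$. After a change of phases, there is a compact, simply connected, semisimple Lie group $G$ with maximal torus $\TT$ for which the following hold.
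\begin{itemize}
\item[(a)] $C\cap\ZZ^n$ is the set of dominant weights of $G$.
\item[(b)] The substitution $x_j\mapsto f_j$ is an isomorphism of $\CC[x_1,\dots,x_n]$ onto $R^W$. We use it to identify the two rings.
\item[(c)] There is a non-zero $q\in R$ such that, for all $\lambda$ of sufficiently large depth,
$$
P_\lambda=\sum_sq_s\,\chi_{\lambda+s}.
$$
\item[(d)] The product $qq^*$ lies in $R^W$, and $qq^*\,\mu=\mu_G$.
\end{itemize}
\end{theorem}

Parts (a) and (b) are proved in \S\ref{roots}, and parts (c) and (d) in \S\ref{measure}. We fix a basis with constant recurrence from now on.

\section{The symbol as a finite map}\label{symbol}

Iterating (H2), we find for each polynomial $p$ a number $L(p)$ such that
\begin{equation}\label{iterate}
p\,P_\lambda=\sum_s p(f)_s\,P_{\lambda+s}\qquad\text{when }d(\lambda)\ge L(p).
\end{equation}
In particular $p(f)=0$ forces $p=0$. So we may identify $\CC[x_1,\dots,x_n]$ with the subring
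$$
A=\CC[f_1,\dots,f_n]\subset R .
$$
For $\lambda$ of large depth, orthonormality gives
$$
a_j(s)=\langle x_jP_\lambda,P_{\lambda+s}\rangle=\overline{\langle x_jP_{\lambda+s},P_\lambda\rangle}=\overline{a_j(-s)} .
$$
Hence $f_j^*=f_j$ and $A^*=A$.

Let $F$ be the field of fractions of $A$. It has transcendence degree $n$, so $\CC(z)=\CC(z_1,\dots,z_n)$ is a finite extension of $F$. Let $D$ be its degree and $\Tr$ its trace.

\begin{prop}\label{trace}\

The ring $R$ is a finitely generated $A$-module. There are a non-zero $c\in\CC(z)$ and an integer $L_1\ge0$ such that $\Phi(h)=\Tr(ch)$ maps $R$ into $A$ and
$$
\Phi(z^\lambda)=P_\lambda\qquad\text{when }d(\lambda)\ge L_1 .
$$
\end{prop}

\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ generate the monoid $C\cap\ZZ^n$, and put $B=A[z^{\gamma_1},\dots,z^{\gamma_m}]$. The kernel of the surjection
$$
A[Y_1,\dots,Y_m]\longrightarrow B,\qquad Y_i\mapsto z^{\gamma_i},
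$$
is generated by finitely many polynomials $\sum_\beta g_\beta Y^\beta$. Choose $\lambda_0\in C\cap\ZZ^n$ whose depth is at least $L(g_\beta)$ for all the coefficients $g_\beta$ of these generators.

Adding an element of $C$ does not decrease depth. So by \eqref{iterate}, the $A$-linear map
$$
Y^\alpha\longmapsto P_{\lambda_0+\alpha_1\gamma_1+\dots+\alpha_m\gamma_m}
$$
kills the product of each generator with each monomial in $Y$. It therefore descends to an $A$-linear map $\Psi:B\to A$ with $\Psi(z^\gamma)=P_{\lambda_0+\gamma}$ for $\gamma\in C\cap\ZZ^n$. The $\gamma_i$ generate the group $\ZZ^n$, so $B\otimes_AF=\CC(z)$, and $\Psi$ extends to a non-zero $F$-linear form on $\CC(z)$.

Choose an $F$-basis $b_1,\dots,b_D$ of $\CC(z)$ inside $B$. The map $h\mapsto(\Psi(hb_k))_k$ embeds $B$ in $A^D$. Hence $B$ is a finitely generated $A$-module, and each $z^{\gamma_i}$ is integral over $A$. Since $A^*=A$, the element $z^{-\gamma_i}$ is integral over $A$ as well. Multiplying its integral equation by a power of $z^{\gamma_i}$ shows that $z^{-\gamma_i}\in B$. Thus $B=R$.

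Put $\Phi(h)=\Psi(z^{-\lambda_0}h)$ and $L_1=\max_i\ell_i(\lambda_0)$. Every $F$-linear form on $\CC(z)$ is $\Tr(c\,\cdot)$ for some $c$, which completes the proof.
\end{proof}

We call $\lambda$ {\em deep} if $d(\lambda)\ge L_1$. Since the $P_\lambda$ are linearly independent,
\begin{equation}\label{injective}
\Phi\ \text{ is injective on the span of the monomials $z^\lambda$ with $\lambda$ deep.}
\end{equation}

By the proposition, $f:\TT_\CC\to\CC^n$ is a finite map of degree $D$. In particular it is surjective and open. Call $x\in\CC^n$ {\em generic} if $f^{-1}(x)$ consists of $D$ distinct points, at each of which $c$ is regular and non-zero. The non-generic points lie in an algebraic hypersurface. At generic $x$, the map $f$ is locally invertible at each point of the fibre, and
\begin{equation}\label{waves}
\Phi(h)(x)=\sum_{z\in f^{-1}(x)}c(z)h(z),\qquad h\in R .
\end{equation}

\section{The fibres of the symbol}\label{fibres}

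Let $E=f(\TT)\subset\RR^n$. In this section we use the positivity of $\mu$.

\begin{lemma}\label{ae}\

For $\mu$-almost every generic $x\in\RR^n$ we have $f^{-1}(x)\subset\TT$.
\end{lemma}

\begin{proof}
The function $\sum_\lambda(1+|\lambda|)^{-n-1}|P_\lambda|^2$ is $\mu$-integrable. So for almost every $x$, the numbers $P_\lambda(x)$ grow at most polynomially in $\lambda$. Let $x$ be such a point, and suppose that it is generic.

Distinct points of $\TT_\CC$ define distinct, hence linearly independent, characters of the monoid $C\cap\ZZ^n$. So there are $\nu_1,\dots,\nu_D$ in this monoid for which the matrix $(z^{\nu_k})$, with rows indexed by $z\in f^{-1}(x)$, is invertible. By \eqref{waves}, for each $z$ in the fibre and each deep $\lambda$, the number $c(z)z^\lambda$ is a linear combination of the $P_{\lambda+\nu_k}(x)$ with coefficients independent of $\lambda$. It therefore grows at most polynomially. Hence $|z^\gamma|\le1$ for all $\gamma\in C\cap\ZZ^n$.

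Since $x$ is real and $f_j^*=f_j$, the fibre is stable under $z\mapsto1/\overline z$. So $|z^\gamma|=1$ for all these $\gamma$, and $z\in\TT$.
\end{proof}

\begin{prop}\label{real}\

We have $f^{-1}(E)=\TT$.
\end{prop}

\begin{proof}
By \eqref{iterate} and orthonormality,
$$
\int p\,|P_\lambda|^2d\mu=\int_\TT p(f)\,d\theta\qquad\text{when }d(\lambda)\ge L(p).
$$
So as $d(\lambda)\to\infty$, the moments of the probability measures $|P_\lambda|^2\mu$ converge to those of $f_*d\theta$. The latter measure has compact support $E$, so the convergence is weak convergence. It follows that $E\subset\supp\mu$.

The set $H=\{x\in\RR^n:f^{-1}(x)\subset\TT\}$ is closed, because $f$ is open. The generic points form an open set, so by Lemma~\ref{ae} the set $H$ contains every generic point of $\supp\mu$. No algebraic hypersurface of $\TT_\CC$ contains an open subset of $\TT$, so the generic points of $E$ are dense in $E$. Hence $E\subset H$.
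\end{proof}

\section{Reflections in the walls}\label{walls}

\subsection{The symmetry group of the symbol}\

Every automorphism $\sigma$ of the $\CC$-algebra $R$ sends $z^\lambda$ to a constant multiple of $z^{g\lambda}$ for some $g\in GL_n(\ZZ)$. We call $g$ its {\em linear part}, and we also regard $\sigma$ as a map of $\TT_\CC$.

Let $\Gamma$ be the group of those automorphisms that fix $f_1,\dots,f_n$. It is finite, since it acts faithfully on $\CC(z)$ and fixes $F$. By Prop.~\ref{real} it preserves $\TT$. So far we do not know that it is non-trivial.

\begin{lemma}\label{nofix}\

If $\sigma\in\Gamma$ and $\sigma\ne1$, then the linear part of $\sigma$ fixes no interior point of $C$. In particular $\sigma$ is determined by its linear part.
\end{lemma}

\begin{proof}
Suppose that it fixes an interior point. The fixed space is rational, so it contains an interior lattice point $\beta$. Then $\sigma$ multiplies $z^\beta$ by a root of unity, and after replacing $\beta$ by a multiple we have $\sigma(z^\beta)=z^\beta$.

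Choose $v\in R$ with $\sigma v\ne v$, and a non-zero $p\in A$ with $p/c\in R$. The element $h=(p/c)(v-\sigma v)$ of $R$ is non-zero, and
$$
\Phi(z^{k\beta}h)=p\,\Tr\bigl(z^{k\beta}v-\sigma(z^{k\beta}v)\bigr)=0\qquad\text{for all }k.
$$
For large $k$ all the exponents of $z^{k\beta}h$ are deep. This contradicts \eqref{injective}.
\end{proof}

The next result is the main step of the paper.

\begin{prop}\label{reflection}\

For each wall of $C$ there is an element of $\Gamma$ whose linear part is a reflection fixing that wall pointwise.
\end{prop}

The proof occupies the rest of this section. Fix a wall, and choose a basis of $\ZZ^n$ in which its linear form is the last coordinate. Accordingly we write
$$
\lambda=(\beta,m)\in\ZZ^{n-1}\times\ZZ,\qquad z=(y,t),\qquad z^\lambda=y^\beta t^m .
$$
When $n=1$ the variables $y$ and $\beta$ are absent.

\subsection{Linear relations along a wall}\

\begin{lemma}\label{relations}\

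There is a finite dimensional subspace $V\subset R$ with the following property. If $(\beta_0,0)$ is a lattice point in the relative interior of the wall, then $\Phi$ is not injective on $y^{k\beta_0}V$ for any sufficiently large $k$.
\end{lemma}

\begin{proof}
The ring $A[t,t^{-1}]$ is a finitely generated $A$-module, so it is generated by finitely many consecutive powers of $t$. Since $t$ is a unit, we may take them to be $t^{L_1},\dots,t^{L_1+e}$. For $-1\le m<L_1$ write $t^m=\sum_ip_{m,i}\,t^{L_1+i}$ with $p_{m,i}\in A$. If $(\beta,0)$ is far enough from the other walls, then
$$
\Phi(y^\beta t^m)=\sum_{i=0}^ep_{m,i}\,P_{(\beta,L_1+i)} .
$$
By (H1) there are integers $b_1\ge0$ and $m_1\ge L_1$, independent of $\beta$, such that the right side is a linear combination of those $P_{(\beta',m')}$ with
$$
|\beta'-\beta|_\infty\le b_1,\qquad 0\le m'\le m_1 .
$$
The same conclusion holds trivially for $L_1\le m\le m_1$.

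Let $V$ be the span of the $y^\beta t^m$ with $\beta\in\{1,\dots,N\}^{n-1}$ and $-1\le m\le m_1$. For large $k$ we then have
$$
\dim\Phi(y^{k\beta_0}V)\le(N+2b_1)^{n-1}(m_1+1),\qquad \dim V=N^{n-1}(m_1+2).
$$
It suffices to choose $N$ so large that the second number exceeds the first.
\end{proof}

\subsection{Two waves that agree along a wall}\

Choose a generic point of $E$. The map $f$ is a local diffeomorphism from $\TT$ to $\RR^n$ above it, so $E$ contains a closed ball of generic points around it. Let $U$ be the interior of this ball. By Prop.~\ref{real}, all $D$ inverse branches of $f$ over $U$ take their values in $\TT$. We denote them by
$$
z^{(a)}=(y^{(a)},t^{(a)}):U\longrightarrow\TT,\qquad a=1,\dots,D .
$$
They are real analytic.

\begin{lemma}\label{pair}\

There are indices $a\ne a'$ and a constant $\varepsilon$ in the unit torus of $\CC^{n-1}$ such that $y^{(a')}=\varepsilon\,y^{(a)}$ on $U$.
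\end{lemma}

\begin{proof}
Suppose not. For each pair $a\ne a'$, the exponents $\beta$ for which $(y^{(a)}/y^{(a')})^\beta$ is constant then lie in a proper subspace of $\RR^{n-1}$. Choose a lattice point $(\beta_0,0)$ in the relative interior of the wall, with $\beta_0$ outside all these subspaces. Then $(y^{(a)}/y^{(a')})^{\beta_0}=e^{i\phi_{aa'}}$, where $\phi_{aa'}$ is real analytic and is non-constant for $a\ne a'$.

By \eqref{waves}, for $h\in V$ we have
$$
\int_U|\Phi(y^{k\beta_0}h)|^2dx=\sum_{a,a'}\int_U(ch)(z^{(a)})\,\overline{(ch)(z^{(a')})}\;e^{ik\phi_{aa'}}\,dx .
$$
The gradient of a non-constant analytic function is non-zero almost everywhere. So by the Riemann--Lebesgue lemma, the terms with $a\ne a'$ tend to $0$ as $k\to\infty$.

The Hermitian forms on the left thus converge to $\sum_a\int_U|(ch)(z^{(a)})|^2dx$, which is positive definite on the finite dimensional space $V$. So they are positive definite for large $k$. This contradicts Lemma~\ref{relations}.
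\end{proof}

\subsection{Demonstration of Proposition~\ref{reflection}}\

\begin{proof}
By Lemma~\ref{pair}, the map $\sigma=z^{(a')}\circ f$ is an analytic diffeomorphism between two connected open subsets of $\TT$. It is not the identity, and
\begin{equation}\label{sigma}
f\circ\sigma=f,\qquad \sigma(y,t)=(\varepsilon y,\,t'(y,t)).
\end{equation}
We show that $\sigma$ extends to an element of $\Gamma$.

\smallskip
{\em Dependence on $t$.} The $f_j$ are algebraically independent, so one of them involves $t$. Since $f_j^*=f_j$, it has the form
$$
f_j=u(y)t^e+\dots+u^*(y)t^{-e},\qquad e\ge1,\quad u\ne0 .
$$
Fix $y$ with $u(y)u(\varepsilon y)\ne0$. A small arc of the graph of $t\mapsto t'(y,t)$ lies on the algebraic curve $f_j(y,t)=f_j(\varepsilon y,t')$ in $(\CC^\times)^2$. Let $Z$ be the irreducible component that contains it. By analytic continuation, $f(y,t)=f(\varepsilon y,t')$ on all of $Z$. Hence Prop.~\ref{real} gives
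\begin{equation}\label{circles}
|t|=1\iff|t'|=1\qquad\text{on }Z .
\end{equation}

We have $\log^+|f_j(y,t)|=e\,\bigl|\log|t|\bigr|+O(1)$ for $t\in\CC^\times$, and likewise with $\varepsilon y$ in place of $y$. Therefore
$$
\psi=\bigl|\log|t'|\bigr|-\bigl|\log|t|\bigr|
$$
is bounded on $Z$. Consider $\psi$ on the compact Riemann surface of $Z$. By \eqref{circles} it vanishes where $|t|=1$ and is harmonic elsewhere, the finitely many punctures being removable. By the maximum principle, $\psi=0$.

So one of $t'/t$ and $t't$ has constant modulus on an open subset of $Z$, and is therefore constant. The analytic function $(t/t')\,\partial t'/\partial t$ thus takes only the values $\pm1$ on a dense subset of the domain of $\sigma$, so it is constant. After shrinking the domain we have
$$
t'=\kappa(y)\,t^{\pm1}
$$
with a fixed sign and an analytic function $\kappa$.

\smallskip
{\em Dependence on $y$.} Comparing the coefficients of $t^e$ in $f_j(\varepsilon y,\kappa t^{\pm1})=f_j(y,t)$ shows that $\kappa^e$ is a rational function of $y$. By \eqref{sigma}, the functions $t'$ and $1/t'$ satisfy the same integral equations over $A$ as $t$ and $1/t$. So $\kappa^e$ and $\kappa^{-e}$ are integral over $R$. Since $R$ is integrally closed, $\kappa^e$ is a unit of $R$, that is, a constant multiple of a monomial $y^\eta$.

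Substitute $y_i=v_i^e$. For some constant $\kappa_0$ we obtain the identity of Laurent polynomials
$$
f(\varepsilon v^e,\kappa_0v^\eta t^{\pm1})=f(v^e,t).
$$
The right side is unchanged when the $v_i$ are multiplied by $e$-th roots of unity. If $\eta$ were not divisible by $e$, it would follow that $f(y,\zeta t)=f(y,t)$ for some root of unity $\zeta\ne1$. This is excluded by Lemma~\ref{nofix}. So $\kappa$ is itself a constant multiple of a monomial, and $\sigma\in\Gamma$.

The linear part of $\sigma$ has finite order and fixes the wall pointwise. By Lemma~\ref{nofix} it is not the identity. It is therefore a reflection.
\end{proof}

\section{The root system}\label{roots}

\subsection{The chamber and the invariants}\

Let $W\subset GL_n(\ZZ)$ be the group of linear parts of $\Gamma$. By Lemma~\ref{nofix} it is isomorphic to $\Gamma$. We give $\RR^n$ a $W$-invariant Euclidean norm.

\begin{lemma}\label{chamber}\

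The group $W$ is generated by reflections, and $C$ is one of its closed chambers.
\end{lemma}

\begin{proof}
Let $W'$ be the subgroup generated by all the reflections in $W$. No mirror meets the interior of $C$, by Lemma~\ref{nofix}. Each wall of $C$ lies in a mirror, by Prop.~\ref{reflection}. So $C$ is a chamber of $W'$.

The group $W$ permutes the chambers, and $W'$ permutes them transitively. An element of $W$ that stabilizes $C$ fixes an interior point, obtained by averaging, so it is trivial. Hence $W=W'$.
\end{proof}

\begin{prop}\label{invariants}\

We have $A=R^\Gamma$.
\end{prop}

\begin{proof}
The ring $R^\Gamma$ is integral over $A$, and $A$ is integrally closed. So it suffices to show that $F'=\CC(z)^\Gamma$ equals $F$. Let $\Tr'$ be the trace from $F'$ to $F$.

Let $R_k$ be the span of the $z^\lambda$ with $|\lambda|\le k$, and let $N(k)$ be the number of lattice points of $C$ in this ball. Then $N(k)=vk^n+O(k^{n-1})$ for some $v>0$. By Lemma~\ref{chamber}, an invariant is determined by its coefficients on $C$, so $\dim R_k^\Gamma\le N(k)$.

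Choose a non-zero $p\in A$ with $pc\in R$, say $pc\in R_{k_0}$, and put
$$
\Phi'(h)=\sum_{\sigma\in\Gamma}\sigma(pch),\qquad\text{so that}\quad \Tr'\circ\,\Phi'=p\,\Phi .
$$
Let $V_k\subset R^\Gamma_{k+k_0}$ be the image under $\Phi'$ of the span of the deep monomials in $R_k$. By \eqref{injective}, the map $\Tr'$ is injective on $V_k$ and $\dim V_k=N(k)-O(k^{n-1})$. So $V_k$ has codimension $O(k^{n-1})$ in $R^\Gamma_{k+k_0}$, and
\begin{equation}\label{smallkernel}
\dim\bigl(R^\Gamma_{k+k_0}\cap\ker\Tr'\bigr)=O(k^{n-1}).
\end{equation}

Suppose that $F'\ne F$. After clearing denominators, we find a non-zero $h_0\in R^\Gamma$ with $\Tr'h_0=0$. For a small $\delta>0$ and large $k$, the space in \eqref{smallkernel} contains the product of $h_0$ with every polynomial in $f$ of degree at most $\delta k$. Its dimension is then at least a positive multiple of $k^n$, a contradiction.
\end{proof}

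\subsection{Demonstration of Theorem~\ref{main}(a) and (b)}\

It remains to identify the lattice and to remove the constants from the action of $\Gamma$. Both follow from the fact that $R^\Gamma$ is a polynomial ring. We use the classical topological argument for this purpose; for linear actions on a lattice compare \cite{Fa}.

\begin{proof}
Write $z=(e^{2\pi i\xi_1},\dots,e^{2\pi i\xi_n})$ with $\xi\in\CC^n$, and let $\widetilde\Gamma$ be the group of all affine maps of $\xi$ that lift elements of $\Gamma$. Since $\Gamma$ preserves $\TT$, these maps are real. Thus $\widetilde\Gamma$ is a discrete cocompact group of Euclidean motions of $\RR^n$. By Lemma~\ref{nofix}, its subgroup of translations is exactly $\ZZ^n$. By Prop.~\ref{invariants}, the map $\xi\mapsto f(z)$ identifies $\CC^n/\widetilde\Gamma$ with $\CC^n$.

Let $\widetilde\Gamma_0$ be the normal subgroup generated by the affine reflections in $\widetilde\Gamma$. Remove from $\CC^n$ the fixed spaces of all the elements that are neither reflections nor the identity, and call the rest $\mathcal U$. These fixed spaces have complex codimension at least $2$. So $\mathcal U$ is connected, and $\mathcal U/\widetilde\Gamma$ is the complement in $\CC^n$ of an algebraic set of codimension at least $2$, which is simply connected.

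The stabilizer of every point of $\mathcal U$ lies in $\widetilde\Gamma_0$. Hence $\mathcal U/\widetilde\Gamma_0\to\mathcal U/\widetilde\Gamma$ is a connected covering with group $\widetilde\Gamma/\widetilde\Gamma_0$. It follows that $\widetilde\Gamma=\widetilde\Gamma_0$.

A discrete cocompact group of Euclidean motions generated by reflections is, for a suitable choice of origin, the affine Weyl group $\check Q\rtimes W$ of a reduced root system, where $\check Q$ is the co-root lattice \cite[Ch.~V, \S3.10 and Ch.~VI, \S2.5]{B}. Moving the origin is a change of phases. After this change $\Gamma$ acts by $z^\lambda\mapsto z^{w\lambda}$, and $\check Q=\ZZ^n$. The dual lattice, in which the indices $\lambda$ lie, is therefore the weight lattice.

Let $G$ be the compact simply connected group with this root system. Then (a) is Lemma~\ref{chamber} and (b) is Prop.~\ref{invariants}.
\end{proof}

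From now on we assume that this change of phases has been made.

\section{The polynomials and the measure}\label{measure}

\subsection{Demonstration of Theorem~\ref{main}(c)}\

\begin{proof}
We now have $\Phi(h)=\sum_{w\in W}w(ch)$, and $\Phi(R)\subset R^W$. Localize at a prime of height one of $R^W$. The inclusion then says that $c$ lies in the inverse different. In characteristic zero this means that along a prime divisor of $\TT_\CC$ with ramification index $e$, the function $c$ has a pole of order at most $e-1$ \cite[Ch.~III, \S6]{Se}.

Here $e$ is the order of the subgroup of $W$ that fixes the divisor pointwise. So $e=1$ unless the divisor is fixed by a reflection, in which case $e=2$ and the skew-invariant $S_\rho$ vanishes on it. Thus $cS_\rho$ has no poles, and we can write
\begin{equation}\label{cq}
c=z^\rho q/S_\rho\qquad\text{with }q\in R,\ q\ne0 .
\end{equation}
It follows that $\Phi(z^\lambda)=\sum_sq_sS_{\lambda+s+\rho}/S_\rho=\sum_sq_s\chi_{\lambda+s}$.
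\end{proof}

\subsection{Demonstration of Theorem~\ref{main}(d)}\

\begin{proof}
Put
$$
\Pi=S_\rho S_\rho^*\prod_{w\in W}w(qq^*)\ \in R^W .
$$
We first determine $\mu$ where $\Pi\ne0$. Such points are generic, by \eqref{cq} and Steinberg's formula for the Jacobian. By Lemma~\ref{ae}, almost all of them lie in $E$. So the restriction of $\mu$ to $\{\Pi\ne0\}$ is the image under $f$ of a finite $W$-invariant measure $\tilde\mu$ on $\TT_0=\{z\in\TT:\Pi(z)\ne0\}$.

Fix $s\in\ZZ^n$. For $\lambda$ of large depth, \eqref{iterate} and \eqref{waves} give
$$
\int_\TT\Pi\,z^{-s}d\theta=\int\Pi\,P_\lambda\overline{P_{\lambda+s}}\,d\mu
=\sum_{w,w'\in W}\int_{\TT_0}\Pi(z)\,c(wz)\overline{c(w'z)}\,(wz)^\lambda(w'z)^{-\lambda-s}\,d\tilde\mu .
$$
By \eqref{cq} the integrands are uniformly bounded. Average over $\lambda$ in larger and larger cubes of large depth. On $\TT_0$ we have $wz\ne w'z$ for $w\ne w'$, so those terms tend to $0$ by dominated convergence. What remains is
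$$
\int_\TT\Pi\,z^{-s}d\theta=|W|\int_{\TT_0}\Pi\,|c|^2z^{-s}\,d\tilde\mu .
$$
This holds for all $s$, so
$$
d\tilde\mu=\frac{|S_\rho|^2}{|W|\,|q|^2}\,d\theta\qquad\text{on }\TT_0 .
$$
Since $\tilde\mu$, $|S_\rho|^2$ and $d\theta$ are $W$-invariant, so is $|q|^2$. Hence $qq^*\in R^W$, and $qq^*\mu=\mu_G$ on $\{\Pi\ne0\}$.

The measure $\mu_G$ gives no mass to $\{\Pi=0\}$. So it remains to show that $\mu$ gives no mass to
$$
Y=\{x\in\RR^n:\ (S_\rho S^*_\rho)(x)=0,\ (qq^*)(x)\ne0\}.
$$
By \eqref{cq} and the invariance of $qq^*$, we have $qq^*\chi_\lambda=\Phi(q^*z^\lambda)$. Orthonormality then gives
\begin{equation}\label{bounded}
\int|qq^*|^2\,|\chi_{(k-1)\rho}|^2\,d\mu=\sum_s|q_s|^2\qquad\text{for large }k.
\end{equation}

Let $x=f(z)\in Y$, with $z\in\TT_\CC$. By \eqref{product},
$$
|\chi_{(k-1)\rho}(z)|^2=\prod_{\alpha\in\Delta_+}|z^\alpha|^{1-k}\,\bigl|1+z^\alpha+\dots+z^{(k-1)\alpha}\bigr|^2 .
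$$
There are three kinds of factors. If $z^\alpha=1$, which happens for at least one $\alpha$, the factor is $k^2$. If $|z^\alpha|\ne1$, it is bounded below by a positive constant. The product of the remaining factors is a non-negative trigonometric polynomial in $k$ which equals $1$ at $k=1$, so it has a positive mean value over the integers.

Hence the Ces\`aro means of $|\chi_{(k-1)\rho}|^2$ tend to infinity at every point of $Y$. By \eqref{bounded} and Fatou's lemma, $\mu(Y)=0$.
\end{proof}

\subsection{The cubature formula}\

The theorem shows that the nodes of Moody and Patera can be recovered from the recurrence relations alone. Suppose that the group $G$ is simple. As in \cite{MP}, let $h$ now denote its Coxeter number, $c_G$ the order of its centre, and $F^\circ_{M+h}$ the set of regular conjugacy classes whose adjoint order divides $M+h$. The $m$-degree assigns to each fundamental character the corresponding coefficient of the highest co-root.

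\begin{coro}\

Let $\mu$ have a basis with constant recurrence whose group $G$ is simple. Then for every polynomial $p$ of $m$-degree at most $2M+1$,
$$
\int p\,qq^*\,d\mu=\frac1{c_G(M+h)^n}\sum_{z\in F^\circ_{M+h}}p(f(z))\,|S_\rho(z)|^2 .
$$
\end{coro}

\begin{proof}
By Theorem~\ref{main}(d) the left side is $\int p\,d\mu_G$. This equals the right side by the Gaussian cubature formula \cite[Cor.~7.2]{MP}.
\end{proof}

\section{Example: polynomials in two variables}\label{example}

\subsection{The four recurrences}\

There are four root systems of rank two. So in the plane the cone must be a quadrant in a suitable basis of $\ZZ^2$. After a change of phases and an invertible polynomial change of variables, the symbol is one of the following, where $[u]$ stands for $u+u^{-1}$.
\begin{alignat*}{3}
&A_1\times A_1:\quad&X_1&=[z_1],&X_2&=[z_2];\\
&A_2:&X_1&=z_1+z_2z_1^{-1}+z_2^{-1},&X_2&=X_1^*;\\
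&C_2:&X_1&=[z_1]+[z_2z_1^{-1}],&X_2&=1+[z_2]+[z_1^2z_2^{-1}];\\
&G_2:&X_1&=1+X_2+[z_1]+[z_2^3z_1^{-1}]+[z_1^2z_2^{-3}],\qquad&X_2&=1+[z_2]+[z_1z_2^{-1}]+[z_2^2z_1^{-1}].
\end{alignat*}
The corresponding regions are the square, the deltoid, the region between a parabola and two of its tangents, and the region of $G_2$ pictured in \cite{MP}. Apart from mass on an algebraic curve, a planar measure with constant recurrence lives on one of these four regions, and its density there is that of $\mu_G$ divided by a polynomial.

\subsection{The factor $q$ and the hypotheses}\

The factor $q$ cannot be omitted. The value $q=1$ gives the characters. The value $q=\prod_{\alpha\in\Delta_+}(1-z^{-\alpha})$ gives the orbit sums, which are the Chebyshev polynomials of the first kind. Between them lie Macdonald's spherical functions \cite{Mac}, with $q=\prod_{\alpha\in\Delta_+}(1-tz^{-\alpha})$, and the polynomials of \cite{DMR} give further examples.

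Orthogonality is essential. Already in one variable, the relation $xP_k=P_{k+1}+P_{k-2}$ defines a basis satisfying (H1) and (H2), and its symbol $z+z^{-2}$ has no symmetry.

Constancy is essential too. The Jacobi polynomials on a triangle \cite{DX} satisfy (H1). A triangle is not among the four regions, since the square has four corners and each of the other three has a cusp.

\begin{remark}
Two questions are not settled here. We do not determine exactly which $q$, and which measures on the hypersurface $qq^*=0$, can occur for a given $G$. Nor do we treat recurrence coefficients that merely converge as $d(\lambda)\to\infty$, because the proof of Prop.~\ref{trace} uses exact constancy.
\end{remark}

\begin{thebibliography}{DGIX}

\bibitem[BOZ]{BOZ} D.~Bakry, S.~Orevkov and M.~Zani, {\em Orthogonal polynomials and diffusion operators}, Ann. Fac. Sci. Toulouse Math. {\bf 30} (2021).

\bibitem[B]{B} N.~Bourbaki, {\em Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

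\bibitem[DaS]{DaS} D.~Damanik and B.~Simon, {\em Jost functions and Jost solutions for Jacobi matrices, II. Decay and analyticity}, Int. Math. Res. Not. (2006).

\bibitem[DGIX]{DGIX} A.~M. Delgado, J.~S. Geronimo, P.~Iliev and Y.~Xu, {\em On a two variable class of Bernstein--Szeg\H{o} measures}, Constr. Approx. {\bf 30} (2009).

\bibitem[DE]{DE} J.~F. van Diejen and E.~Emsiz, {\em Cubature rules from Hall--Littlewood polynomials}, IMA J. Numer. Anal. {\bf 41} (2021); arXiv:2305.01282.

\bibitem[DMR]{DMR} J.~F. van Diejen, A.~C. de la Maza and S.~Ryom-Hansen, {\em Bernstein--Szeg\H{o} polynomials associated with root systems}, Bull. London Math. Soc. {\bf 39} (2007).

\bibitem[DS]{DS} T.-C. Dinh and N.~Sibony, {\em Sur les endomorphismes holomorphes permutables de $\mathbb P^k$}, Math. Ann. {\bf 324} (2002).

\bibitem[DX]{DX} C.~F. Dunkl and Y.~Xu, {\em Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge University Press, 2014.

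\bibitem[F]{Fa} D.~R. Farkas, {\em Multiplicative invariants}, Enseign. Math. {\bf 30} (1984).

\bibitem[GI]{GI} J.~S. Geronimo and P.~Iliev, {\em Bernstein--Szeg\H{o} measures in the plane}, arXiv preprint, 2022.

\bibitem[HW]{HW} M.~E. Hoffman and W.~D. Withers, {\em Generalized Chebyshev polynomials associated with affine Weyl groups}, Trans. Amer. Math. Soc. {\bf 308} (1988).

\bibitem[K]{K} T.~H. Koornwinder, {\em Orthogonal polynomials in two variables which are eigenfunctions of two algebraically independent partial differential operators, I--IV}, Indag. Math. {\bf 36} (1974).

\bibitem[LX]{LX} H.~Li and Y.~Xu, {\em Discrete Fourier analysis on fundamental domain and simplex of $A_d$ lattice in $d$-variables}, J. Fourier Anal. Appl. {\bf 16} (2010).

\bibitem[M]{Mac} I.~G. Macdonald, {\em Spherical Functions on a Group of $p$-adic Type}, Ramanujan Institute, Madras, 1971.

\bibitem[MMP]{MMP} R.~V. Moody, L.~Motlochov\'a and J.~Patera, {\em Gaussian cubature arising from hybrid characters of simple Lie groups}, J. Fourier Anal. Appl. {\bf 20} (2014); arXiv:1202.4415.

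\bibitem[MP]{MP} R.~V. Moody and J.~Patera, {\em Cubature formulae for orthogonal polynomials in terms of elements of finite order of compact simple Lie groups}, Adv. in Appl. Math. {\bf 47} (2011); arXiv:1005.2773.

\bibitem[Se]{Se} J.-P. Serre, {\em Local Fields}, Springer, New York, 1979.

\bibitem[Sz]{Sz} G.~Szeg\H{o}, {\em Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\bibitem[V]{V} A.~P. Veselov, {\em Integrable mappings and Lie algebras}, Soviet Math. Dokl. {\bf 35} (1987).

\end{thebibliography}

\end{document}
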